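\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\title{Identifying the Unrestricted Random Utility Model\\ from Small Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much heterogeneity aggregate choices can reveal when the random utility model is left unrestricted. Suppose $k$ individuals rank $n$ alternatives, with arbitrary bounded systematic utilities and independent logit, probit, or similar shocks. We show that if $s\ge3$ and $k=o(n^{s-1})$, then with high probability every distribution over preferences which matches their choice shares on menus of size $s$ reproduces their individual rankings and population weights, up to a vanishing average error and, for odd $s$, up to reversal. The threshold $n^{s-1}$ is sharp when shares are measured with small errors, and sharp up to a logarithm when they are exact. Below it, recovery takes about $nk$ random menus, up to logarithms, or $nk^2$ anonymous choices.
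\end{abstract}

\section{Introduction}

An analyst who observes market shares would like to know the preferences of the people behind them. The random utility model gives a discouraging answer. Even with exact shares from every menu, very different distributions over preferences can be indistinguishable \citep{bp,fishburn}. The usual remedy is to restrict the model, and \citet{ct} characterize the restrictions which succeed: they must separate any two distributions linked by `Ryser swaps,' which exchange the lower parts of compatible rankings.

Two questions remain for an analyst who does not wish to commit to a restriction. How large is the ambiguity for the populations one should expect to meet? And how much worse does it become when only small menus are observed?

In this paper, we answer both questions for finite populations with idiosyncratic tastes. Up to a sharp bound on the size of the population, no restriction is needed. Shares from menus of a fixed size reveal, approximately, the whole list of individual rankings.

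\begin{example}\label{ex}
Divide $n$ alternatives into four equal blocks $a,b,c,d$, each with a fixed internal order. As in \citet{fishburn}, the two-person populations
\[
\{abcd,\ badc\}\qquad\text{and}\qquad\{abdc,\ bacd\}
\]
have the same shares on every menu. However their members are matched, the average alternative moves by $n/8$ positions. Thus the ambiguity can be large, even with two individuals and complete data. But it rests on a coincidence: both individuals put exactly the same alternatives in their top half. Independent taste shocks make this exponentially unlikely.

Shocks do not eliminate swaps. Among $k\gg n$ uniformly random rankings, the birthday problem supplies two which begin $xy\cdots$ and $yx\cdots$. Exchanging their remainders preserves all shares, so exact identification fails. This swap only transposes two neighbors. On small menus, however, far more rearrangements go undetected, and it is not clear whether they can accumulate into a different population. \hfill$\blacksquare$
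\end{example}

We show that on menus of size $s$ they cannot, so long as $k=o(n^{s-1})$. For example, menus of four alternatives identify $o(n^3)$ individuals. The analyst need not know $k$, the systematic utilities, or the law of the shocks. The competing explanation may be \emph{any} distribution over the $n!$ preferences.

The threshold has a simple interpretation. There are about $n^s$ shares, and an approximate ranking carries about $n$ bits. Counting therefore suggests that no method can handle many more than $n^{s-1}$ individuals, and we confirm this. Our main result is that the count is attained, with no help from the analyst beyond the requirement that probabilities be non-negative. We also obtain matching upper and lower bounds on the amount of data required.

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:main} contains the identification theorem and its converse. Section \ref{sec:data} treats sampled menus and sampled choices, and Section \ref{sec:conc} concludes. All proofs are in the appendices.

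\section{Related Literature}\label{sec:lit}

Our starting point is \citet{ct}, who build on \citet{falmagne} to describe observational equivalence when all menus are observed. \citet{turansick} characterizes the distributions which are exactly identified by such data. Identifying restrictions include expected utility \citep{gp} and single crossing \citep{abl}; see \citet{kops} for recent work on abstract behavioral types. We instead bound the size of the identified set in the unrestricted model, using menus of one fixed size.

The closest earlier results concern sparse distributions over rankings. \citet{fjs} recover $k$ random rankings as the sparsest fit to the data, given suitably generic weights. Their guarantee covers $k=o(\log n)$ for binary menus, and $k=o(\sqrt n)$ if shares from the grand menu are added. \citet{js} study data on the positions of alternatives, which small menus do not provide. \citet{ckt} use $O(nk)$ adaptively chosen menus to approximate the choice probabilities of a $k$-type population. \citet{mw} recover any $k$ rankings from the joint outcomes of about $\log_2 k$ comparisons made by the same individual. These papers give algorithms, and several give exact recovery, which we do not. In exchange, we allow polynomially many types with menus of fixed size, arbitrary weights, and competing distributions of arbitrary support. For arbitrary populations, \citet{cgkpt} show that menus of size $\Theta(\sqrt n)$ are needed even to predict choices on other menus.

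We borrow several ideas. Perturbing an arbitrary instance by random noise is the smoothed analysis of \citet{st}. That non-negativity can replace a sparsity constraint, and that this can be certified by a linear functional, is familiar from compressed sensing \citep{dt}. Summing one score per stored pattern, with capacity about $n^{s-1}$, is familiar from higher-order associative memories \citep{newman}. The score which makes this work for rankings comes from the theory of triangular truncation, discussed in Section \ref{sec:tri}.

\section{Model and Primitives}\label{sec:model}

Let $X$ be a set of $n$ alternatives and $\cL$ the set of linear orders, or {\bf preferences}, on $X$. For $\sigma\in\cL$, let $L_x(\sigma)$ be the set of alternatives strictly worse than $x$, let $r_\sigma(x)=|L_x(\sigma)|$, and let $\bar\sigma$ be the reverse of $\sigma$. A distribution $\mu\in\Delta(\cL)$ generates the {\bf shares}
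\[
\rho_\mu(x,A)=\mu\{\sigma: A\setminus\{x\}\subseteq L_x(\sigma)\},\qquad x\in A\subseteq X.
\]
We use the same notation for signed measures. Fix a menu size $s\ge3$, and measure discrepancies in shares by
\[
\|\rho\|_s^2=\binom ns^{-1}\sum_{|A|=s}\ \sum_{x\in A}\rho(x,A)^2 .
\]

The distance between two preferences is the average change in percentile rank,
\[
d(\sigma,\sigma')=\frac1{n^2}\sum_{x\in X}|r_\sigma(x)-r_{\sigma'}(x)|.
\]
Put $d_s=d$ if $s$ is even, and $d_s(\sigma,\sigma')=\min\{d(\sigma,\sigma'),d(\sigma,\bar\sigma')\}$ if $s$ is odd. Let $W_s(\mu,\nu)$ be the least expected value of $d_s$ over all couplings of $\mu$ and $\nu$. For two equally weighted populations of the same size, this is the average distance between individuals under the best matching.

A {\bf population} consists of $k$ individuals. Individual $i$ has the preference $\sigma_i$ represented by
\[
u_i(x)=v_i(x)+z_{ix}.
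\]
We assume:
\begin{itemize}
\item[(A.1)] {\bf Bounded Systematic Utility}: The numbers $v_i(x)$ are arbitrary, subject to $|v_i(x)|\le\bar v$.
\item[(A.2)] {\bf Idiosyncratic Shocks}: The $z_{ix}$ are i.i.d., with a continuous and everywhere positive density $f$.
\end{itemize}
The shocks are drawn once, after which each individual chooses deterministically. Their scale may be any fixed positive number, however small. Conditioning on the $v_i$ shows that a population drawn from any mixed logit or probit model with bounded systematic utilities and i.i.d.\ shocks is covered.

Write $\cS=\{\sigma_1,\dots,\sigma_k\}$, and let $\mu^*$ put weight $1/k$ on each individual. We hold $s$, $\bar v$, and $f$ fixed and let $n\to\infty$, while $k$ and the $v_i$ may vary freely with $n$. An event holds {\bf with high probability} if its probability tends to one.

\section{The Capacity of Small Menus}\label{sec:main}

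\subsection{Identification without Restrictions}

Our main result says that matching the shares of a population requires matching its members.

\begin{theorem}\label{thm:main}
Let $s\ge3$ and $k=o(n^{s-1})$. For every $\varepsilon>0$ there is a constant $C=C(\varepsilon,s,\bar v,f)$ such that, with high probability, all $\mu,\nu\in\Delta(\cL)$ satisfy
\[
W_s(\mu,\nu)\ \le\ \varepsilon+C\Big(\sqrt k\,\|\rho_\mu-\rho_\nu\|_s+\mu(\cL\setminus\cS)\Big).
\]
\end{theorem}

The inequality holds for all $\mu$ and $\nu$ at once, so the weights on individuals may depend on their realized preferences. The last term allows a small part of the population to have arbitrary preferences. Setting both terms in parentheses to zero yields identification.

\begin{corollary}
Let $s\ge3$ and $k=o(n^{s-1})$. Then, in probability,
\[
\sup\big\{W_s(\mu,\nu):\ \mu\in\Delta(\cS),\ \nu\in\Delta(\cL),\ \rho_\mu=\rho_\nu\text{ on all menus of size }s\big\}\to0 .
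\]
\end{corollary}

Reversal enters for the following reason. When $s$ is odd, inclusion--exclusion shows that the indicators of being best and of being worst in an $s$-element menu differ only by terms from smaller menus. Our argument uses the part of the data which is new at size $s$, and this part cannot detect direction. No such qualification is needed for even $s$.

The bound on $k$ cannot be relaxed, even if the analyst knows $k$, the $v_i$, and $f$.

\begin{theorem}\label{thm:converse}
Let $\log k=o(n)$. There is a constant $c>0$ such that the following hold with high probability.
\begin{itemize}
\item[(i)] If $k/n^{s-1}\to\infty$, some equally weighted population $\nu$ of $k$ individuals has $W_s(\mu^*,\nu)>c$ and $\sqrt k\,\|\rho_{\mu^*}-\rho_\nu\|_s=o(1)$.
\item[(ii)] If $k/(n^{s-1}\log n)\to\infty$, some such $\nu$ has $W_s(\mu^*,\nu)>c$ and exactly the same shares as $\mu^*$ on every menu of size at most $s$.
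\end{itemize}
\end{theorem}

\subsection{Proof Sketch}

To each individual $i$ we attach a score $K_i(\sigma)$, whose average under any distribution is a linear function of shares. The scores are built from the realized shocks. They are a device of the proof, and the analyst never computes them.

Each score is centered so that, at a fixed $\sigma$, it is typically of order $n^{-s/2}$. There are so many individuals that these small values add up, in absolute terms, to far more than one. We first show that they nonetheless cancel when $k=o(n^{s-1})$. Two distributions with the same shares must then have nearly the same average \emph{large} scores, individual by individual.

We next design scores for which each individual earns nearly one at her own preference, while no preference earns much more than one from all of its large scores together. Moreover, a preference earns nearly one only if it is close to some $\sigma_i$ or $\bar\sigma_i$. The true population exhausts this budget, so any competitor must do so too. A second, coarser score then recovers the weights and, for even $s$, the directions.

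\subsection{Relation to Triangular Truncation}\label{sec:tri}

The difficulty in the second step is that one ranking can be correlated with many individuals. We must show that dividing its agreement among them never pays, and any loss of a constant factor would be fatal.

A ranking is a triangular matrix of zeros and ones, with rows and columns relabeled. Deleting the upper triangle of a $D\times D$ matrix can increase its operator norm by a factor of $(1+o(1))\pi^{-1}\log D$, and no more. The Hilbert matrix, with entries $1/(a-b)$ and norm at most $\pi$, attains this rate \citep{kp,acn}. We therefore weight the comparison of two alternatives by the reciprocal of their distance in the individual's ranking. Independent shocks make the Hilbert matrices of different individuals act on nearly orthogonal subspaces, so a sum of them has about the same norm as one. A single individual already attains the truncation bound, and hence no combination can do better. We prove the version we need directly.

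\section{Data Requirements}\label{sec:data}

\subsection{Sampled Menus}

The analyst need not observe every menu of size $s$. Up to logarithms, $n$ menus per individual are necessary and sufficient.

\begin{theorem}\label{thm:menus}
Let $s\ge3$ and $k=o(n^{s-1})$.
\begin{itemize}
\item[(i)] Draw $M$ menus of size $s$ independently and uniformly. If $M/(nk\log^3n)\to\infty$, then the supremum of $W_s(\mu,\nu)$, over all $\mu\in\Delta(\cS)$ and $\nu\in\Delta(\cL)$ with equal shares on these menus, tends to zero in probability.
\item[(ii)] Fix any $M=o(nk/\log(k+1))$ menus of size at most $s$. With high probability, some population $\nu$ has the same shares as $\mu^*$ on these menus and $W_s(\mu^*,\nu)>c$, for a constant $c>0$.
\end{itemize}
\end{theorem}

\subsection{Sampled Choices}

Suppose now that the analyst sees $N$ independent pairs $(x_j,A_j)$. Here $A_j$ is a uniformly random menu of size $s$, and $x_j$ is chosen from it by an anonymous individual drawn from $\mu$. No two choices can be linked to the same person. Define the {\bf least squares estimator} $\hat\nu$ as any minimizer of
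\[
\sum_{j=1}^N\sum_{y\in A_j}\big(\one\{y=x_j\}-\rho_\nu(y,A_j)\big)^2
\]
over all $\nu\in\Delta(\cL)$. It has no tuning parameter and imposes no sparsity.

\begin{theorem}\label{thm:choices}
Let $s\ge3$ and $k=o(n^{s-1})$.
\begin{itemize}
\item[(i)] If $\mu\in\Delta(\cS)$ and $N/(nk^2)\to\infty$, then $W_s(\mu,\hat\nu)\to0$ in probability.
\item[(ii)] If $\mu=\mu^*$ and $N=o(nk^2)$, then every estimator is, with high probability, at distance more than $c$ from $\mu^*$, for a constant $c>0$.
\end{itemize}
\end{theorem}

\section{Conclusion}\label{sec:conc}

For populations with idiosyncratic tastes, the unrestricted random utility model is approximately identified from small menus, until the number of individuals approaches the limit set by counting. Below that limit, Ryser swaps and their small-menu analogues make only local changes to the rankings of most individuals.

Our results are asymptotic, and the constants in the proofs are large. We do not claim that least squares can be computed in polynomial time. We also leave open the case of binary menus, the logarithmic gap for exact shares, and whether exact shares remove the reversal ambiguity for odd $s$.

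\begin{thebibliography}{99}\small
\bibitem[Angelos et~al.(1992)]{acn} Angelos, J., C. Cowen, and S. Narayan (1992): ``Triangular truncation and finding the norm of a Hadamard multiplier,'' \emph{Linear Algebra and its Applications}, 170.
\bibitem[Apesteguia et~al.(2017)]{abl} Apesteguia, J., M. Ballester, and J. Lu (2017): ``Single-crossing random utility models,'' \emph{Econometrica}, 85.
\bibitem[Barber\'a and Pattanaik(1986)]{bp} Barber\'a, S. and P. Pattanaik (1986): ``Falmagne and the rationalizability of stochastic choices in terms of random orderings,'' \emph{Econometrica}, 54.
\bibitem[Caradonna and Turansick(2024)]{ct} Caradonna, P. and C. Turansick (2024): ``Identifying restrictions on the random utility model,'' arXiv:2408.06547.
\bibitem[Chierichetti et~al.(2018)]{ckt} Chierichetti, F., R. Kumar, and A. Tomkins (2018): ``Discrete choice, permutations, and reconstruction,'' \emph{SODA}.
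\bibitem[Chierichetti et~al.(2024)]{cgkpt} Chierichetti, F., M. Giacchini, R. Kumar, A. Panconesi, and A. Tomkins (2024): ``Tight bounds for learning RUMs from small slates,'' \emph{NeurIPS}.
\bibitem[Donoho and Tanner(2005)]{dt} Donoho, D. and J. Tanner (2005): ``Sparse nonnegative solution of underdetermined linear equations by linear programming,'' \emph{PNAS}, 102.
\bibitem[Falmagne(1978)]{falmagne} Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18.
\bibitem[Farias et~al.(2013)]{fjs} Farias, V., S. Jagabathula, and D. Shah (2013): ``A nonparametric approach to modeling choice with limited data,'' \emph{Management Science}, 59.
\bibitem[Fishburn(1998)]{fishburn} Fishburn, P. (1998): ``Stochastic utility,'' in \emph{Handbook of Utility Theory}, Kluwer.
\bibitem[Gul and Pesendorfer(2006)]{gp} Gul, F. and W. Pesendorfer (2006): ``Random expected utility,'' \emph{Econometrica}, 74.
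\bibitem[Jagabathula and Shah(2011)]{js} Jagabathula, S. and D. Shah (2011): ``Inferring rankings using constrained sensing,'' \emph{IEEE Transactions on Information Theory}, 57.
\bibitem[Kops et~al.(2026)]{kops} Kops, C., P. Manzini, M. Mariotti, and I. Pasichnichenko (2026): ``Identifying behavioral types,'' arXiv:2602.10756.
\bibitem[Kwapie\'n and Pe{\l}czy\'nski(1970)]{kp} Kwapie\'n, S. and A. Pe{\l}czy\'nski (1970): ``The main triangle projection in matrix spaces and its applications,'' \emph{Studia Mathematica}, 34.
\bibitem[Ledoux and Talagrand(1991)]{lt} Ledoux, M. and M. Talagrand (1991): \emph{Probability in Banach Spaces}, Springer.
\bibitem[Mao and Wu(2022)]{mw} Mao, C. and Y. Wu (2022): ``Learning mixtures of permutations: groups of pairwise comparisons and combinatorial method of moments,'' \emph{Annals of Statistics}, 50.
\bibitem[Newman(1988)]{newman} Newman, C. (1988): ``Memory capacity in neural network models: rigorous lower bounds,'' \emph{Neural Networks}, 1.
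\bibitem[Schapire et~al.(1998)]{sfbl} Schapire, R., Y. Freund, P. Bartlett, and W. S. Lee (1998): ``Boosting the margin,'' \emph{Annals of Statistics}, 26.
\bibitem[Spielman and Teng(2004)]{st} Spielman, D. and S.-H. Teng (2004): ``Smoothed analysis of algorithms,'' \emph{Journal of the ACM}, 51.
\bibitem[Tropp(2012)]{tropp} Tropp, J. (2012): ``User-friendly tail bounds for sums of random matrices,'' \emph{Foundations of Computational Mathematics}, 12.
\bibitem[Turansick(2022)]{turansick} Turansick, C. (2022): ``Identification in the random utility model,'' \emph{Journal of Economic Theory}, 203.
\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\end{thebibliography}

\appendix

\section{Preliminary Constructions}

We write $\avg_x=n^{-1}\sum_{x\in X}$, and give $\mathbb R^X$ the inner product $\langle\psi,\psi'\rangle=\avg_x\psi(x)\psi'(x)$ and norm $\|\cdot\|$. Constants $c,C>0$ may change from line to line. They, and all $O(\cdot)$ and $o(\cdot)$ terms, may depend on fixed parameters but are uniform over individuals and preferences. We assume $k=o(n^{s-1})$, except in Lemma \ref{lem:info} and the proof of Theorem \ref{thm:converse}.

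Let $L^r(\sigma)$ be the set of the $r$ worst alternatives under $\sigma$. Counting the values of $r$ at which each alternative is in the symmetric difference gives
\begin{equation}\label{foot}
d(\sigma,\sigma')=\frac1{n^2}\sum_{r=0}^{n-1}|L^r(\sigma)\triangle L^r(\sigma')|,\qquad
\avg_x\frac{|L_x(\sigma)\triangle L_x(\sigma')|}{n}\le2d(\sigma,\sigma').
\end{equation}
The inequality follows by comparing both sets with $L^{r_\sigma(x)}(\sigma')$.

\paragraph{Quantiles.} Let $F_i$ be the average over $x$ of the distribution functions of $u_i(x)$. Put $t_{ix}=F_i(u_i(x))$, and let $G_{ix}$ be its distribution function. The $t_{ix}$ are independent, they represent $\sigma_i$, and $\avg_xG_{ix}(t)=t$. For $\gamma\in(0,\frac14]$, (A.1) confines $F_i^{-1}([\gamma,1-\gamma])$ to a fixed compact interval. Hence by (A.2) there is $\Lambda=\Lambda(\gamma)\ge2$ with
\begin{equation}\label{Lambda}
G_{ix}(t)\ge\Lambda^{-1},\quad 1-G_{ix}(t)\ge\Lambda^{-1},\quad \Lambda^{-1}\le G_{ix}'(t)\le\Lambda\qquad(\gamma\le t\le1-\gamma).
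\end{equation}
Define the {\bf level sets} $S_i(t)=\{x:t_{ix}\le t\}$ for $t\in[0,1]$. The {\bf misfit} $\Gamma(L)$ of a set $L\subseteq X$ is the minimum of $|L\triangle T|/n$ over all $T$ which are level sets of some individual, or complements of such sets. Put $\Gamma(\sigma)=\avg_x\Gamma(L_x(\sigma))$.

\paragraph{Contrasts.} Fix integers $1/\gamma\ge4$, $Q$, and $D$, each dividing the next. Let $B_a=(\frac{a-1}D,\frac aD]$, where $a$ ranges over the indices for which $B_a\subseteq[\gamma,1-\gamma]$. Let $q$ range over the multiples of $1/Q$ in $[\gamma,1-\gamma]$, and put $q(a)=\lceil aQ/D\rceil/Q$. With $p_{ix}^a=\PP(t_{ix}\in B_a)$, define
\[
\xi_i^a(x)=\one\{t_{ix}\in B_a\}-p^a_{ix},\qquad
\zeta_i^q(x)=\frac{\one\{t_{ix}\le q\}}{G_{ix}(q)}-\frac{\one\{t_{ix}>q\}}{1-G_{ix}(q)},\qquad
m_i^q(L)=\langle\one_L,\zeta_i^q\rangle .
\]
Both contrasts have mean zero, and $1\le|\zeta_i^q|\le\Lambda$. The function $g_i^q(t)=\E\, m_i^q(S_i(t))$ equals $\avg_xG_{ix}(t)/G_{ix}(q)$ for $t\le q$, and $\avg_x(1-G_{ix}(t))/(1-G_{ix}(q))$ for $t\ge q$. So it takes values in $[0,1]$, is $\Lambda$-Lipschitz, and has $g_i^q(0)=0$ and $g_i^q(q)=1$.

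\paragraph{Tests.} A {\bf test} is a family of scores
\[
K_i(\sigma)=n^{-s}\sum_{x_1,\dots,x_s\text{ distinct}}\kappa_i(x_1,\dots,x_s)\,\one\{x_2,\dots,x_s\in L_{x_1}(\sigma)\},\qquad i\le k,
\]
where $\kappa_i$ is a sum of boundedly many products $\psi_1(x_1)\cdots\psi_s(x_s)$, and each $\psi_l(x)$ is a uniformly bounded, mean-zero function of $t_{ix}$. The function may depend on $i$ and $x$. Scores of different individuals are independent. Tuples with repeated entries contribute $O(1/n)$, so one product gives the score
\begin{equation}\label{prod}
\avg_x\ \psi_1(x)\prod_{l=2}^s\langle\one_{L_x(\sigma)},\psi_l\rangle+O(1/n).
\end{equation}

\section{Preliminary Results}

\begin{lemma}\label{lem:conc}
Let $e_n=\sqrt{\log n/n}$. With high probability:
\begin{itemize}
\item[(a)] The quantities $|S_i(t)\cap S_j(t')|/n$, $\langle\one_{S_j(t)},\xi_i^a\rangle$, $m_i^q(S_j(t))$, and $\avg_x|\xi_i^a(x)|$ are all within $O(e_n)$ of their expectations, uniformly in all arguments, including $i=j$.
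\item[(b)] For every set $I$ of at most $n^{1/4}$ individuals and every $\psi\in\mathbb R^X$,
\[
\sum_{i\in I}\sum_aD\langle\psi,\xi_i^a\rangle^2\le(1+o(1))\|\psi\|^2,\qquad
\sum_{i\in I}\sum_q\langle\psi,\zeta_i^q\rangle^2\le C\|\psi\|^2,
\]
where $C$ does not depend on $D$.
\item[(c)] $|m_i^q(L)|\le1-\Gamma(L)+o(1)$ for all $i$, $q$, and $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, polynomially many averages of $n$ independent bounded variables are simultaneously within $O(e_n)$ of their means. This gives (a) when $t,t'$ are multiples of $1/n$. Rounding a threshold to such a multiple then changes a level set by $O(ne_n)$ elements, which gives (a) in general.

The same estimate applies to all inner products between contrasts. Their expectations vanish for different individuals. For one individual, the expected Gram matrix of the $\xi_i^a$ is $D^{-1}\mathrm{Id}-\avg_xp_{ix}p_{ix}^\top\preceq D^{-1}\mathrm{Id}$, and that of the $\zeta_i^q$ has norm at most $Q\Lambda^2$. The errors change the norm of the Gram matrix for $I$ by $O(n^{1/4}e_n)=o(1)$. This proves (b).

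For (c), put $S=S_i(q)$. We have $\zeta_i^q\ge1$ on $S$ and $\zeta_i^q\le-1$ off $S$. Therefore
\[
m_i^q(X\setminus S)+|L\triangle(X\setminus S)|/n\ \le\ m_i^q(L)\ \le\ m_i^q(S)-|L\triangle S|/n.
\]
By (a), $m_i^q(S)=1+o(1)$ and $m_i^q(X\setminus S)=-1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:mom}
For any test, any fixed signed measure $\delta$, and any fixed $\sigma$,
\[
\E\Big(\int K_i\,d\delta\Big)^2\le Cn^{-s}\|\rho_\delta\|_s^2,\qquad \E\exp\big(cn|K_i(\sigma)|^{2/s}\big)\le2 .
\]
\end{lemma}

\begin{proof}
Grouping tuples by menu gives $\int K_i\,d\delta=\langle\Psi_i,\rho_\delta\rangle_s$, in the inner product of $\|\cdot\|_s$, where the entries $\Psi_i(x,A)$ are bounded. Entries belonging to different menus are uncorrelated, since some alternative lies in only one of the two menus and contributes an independent mean-zero factor. This gives the first bound.

For the second, it suffices to treat one product. Color each alternative independently and uniformly with one of $s$ colors, giving classes $X_1,\dots,X_s$. Then $n^sK_i(\sigma)$ is $s^s$ times the average over colorings of
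\[
\sum_{x\in X_1}\psi_1(x)\prod_{l=2}^s\ \sum_{y\in X_l\cap L_x(\sigma)}\psi_l(y).
\]
Fix a coloring and $p\ge2$. For each $x$, the inner sums are independent, and have $L^p$ norm at most $C\sqrt{pn}$ by Hoeffding's inequality. Apply Hoeffding's inequality to the outer sum conditionally on the other classes, and then Minkowski's inequality in $L^{p/2}$. The displayed sum has $L^p$ norm at most $(Cpn)^{s/2}$. So $\|K_i(\sigma)\|_{L^p}\le(Cp/n)^{s/2}$, and expanding the exponential proves the claim.
\end{proof}

Let $\tau=n^{-1/8}$. Write $K_i^-$ for $K_i$ clipped to $[-\tau,\tau]$, and put $K_i^+=K_i-K_i^-$. Thus $|K_i^+|\le|K_i|$, and $K_i^+=0$ when $|K_i|\le\tau$.

\begin{lemma}[Separation Lemma]\label{lem:sep}
For any test, with high probability:
\begin{itemize}
\item[(a)] For every $\sigma$, at most $n^{1/4}$ individuals have $K_i^+(\sigma)\ne0$.
\item[(b)] $K_i^+(\sigma_j)=0$ whenever $i\neq j$.
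\item[(c)] For all $\mu,\nu\in\Delta(\cL)$,
\[
\sum_i\Big|\int K_i^+\,d(\mu-\nu)\Big|\le C\sqrt k\,\|\rho_\mu-\rho_\nu\|_s+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}, for fixed $\sigma$,
\begin{equation}\label{tail}
\PP(|K_i(\sigma)|>\tau)\le2\exp(-cn^{11/12}).
\end{equation}
With $m=\lceil n^{1/4}\rceil$, the probability that (a) fails is at most $n!\,k^m2^m\exp(-cmn^{11/12})\to0$. Since $\sigma_j$ is independent of $K_i$, (b) also follows from \eqref{tail}. We prove (c) in three steps, writing $\delta=\mu-\nu$.

\emph{Step 1: the full scores.} The operators $\Psi_i\otimes\Psi_i$ are independent, positive semidefinite, of norm at most a constant $R$, and act in dimension at most $n^s$. By Lemma \ref{lem:mom}, their expected sum has norm $b\le Ckn^{-s}\le C/n$. The matrix Chernoff inequality \citep[Theorem 1.1]{tropp} bounds the probability that their sum has norm at least $t\ge b$ by $n^s(eb/t)^{t/R}$. This tends to zero for $t=(s+1)R$. So with high probability, by Cauchy--Schwarz, every $\delta$ satisfies
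\begin{equation}\label{full}
\sum_i\Big|\int K_i\,d\delta\Big|\le C\sqrt k\,\|\rho_\delta\|_s .
\end{equation}

\emph{Step 2: a maximal inequality.} Let $\beta_i$ be independent random signs. We claim that
\begin{equation}\label{rad}
\E\max_\sigma\Big|\sum_i\beta_iK_i^-(\sigma)\Big|\to0 .
\end{equation}
For $0\le l\le\lceil\log_2n\rceil$, place $x$ in block $\lfloor2^lr_\sigma(x)/n\rfloor$. Let $\sigma^{(l)}$ keep the order of the blocks, and order each block by a fixed reference preference. Then $\sigma^{(0)}$ is the reference preference and the last term is $\sigma$. The pair $(\sigma^{(l-1)},\sigma^{(l)})$ takes at most $2^{ln}$ values. Its two members choose alike from a menu unless two alternatives in the menu share a block at level $l-1$. This happens for at most a fraction $C2^{-l}$ of menus.

Fix such a pair and put $Y_i=K_i^-(\sigma^{(l)})-K_i^-(\sigma^{(l-1)})$. Clipping is $1$-Lipschitz, so Lemma \ref{lem:mom} gives $\E Y_i^2\le Cn^{-s}2^{-l}$. For $0<\lambda\le Cn\log^4n$ we have
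\[
\lambda|K_i^-|\le\lambda\tau^{1-2/s}|K_i|^{2/s}=o(1)\cdot n|K_i|^{2/s},
\]
because $s\ge3$. So Lemma \ref{lem:mom} also gives $\E[Y_i^2e^{2\lambda|Y_i|}]\le Cn^{-s}$. By Cauchy--Schwarz,
\[
\E e^{\lambda\beta_iY_i}\le1+\lambda^2\,\E[Y_i^2e^{\lambda|Y_i|}]\le\exp(C\lambda^2n^{-s}2^{-l/2}).
\]
Hence the expected maximum of $|\sum_i\beta_iY_i|$ over all pairs at level $l$ is at most
\[
Cln/\lambda+Ck\lambda n^{-s}2^{-l/2}.
\]
Take $\theta=\max\{(k/n^{s-1})^{1/2},1/\log n\}$ and $\lambda=nl^3/\theta$. The bound becomes $C\theta(l^{-2}+l^32^{-l/2})$, which sums to at most $C\theta\to0$. The term at $\sigma^{(0)}$ contributes at most $C(k/n^s)^{1/2}$. This proves \eqref{rad}.

\emph{Step 3: the clipped scores.} Symmetrization, followed by the contraction principle for the $1$-Lipschitz map $t\mapsto|t|$ \citep[Lemma 6.3 and Theorem 4.12]{lt}, gives
\[
\E\sup_\delta\Big|\sum_i\Big(\Big|\int K_i^-d\delta\Big|-\E\Big|\int K_i^-d\delta\Big|\Big)\Big|
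\le C\,\E\sup_\delta\Big|\sum_i\beta_i\int K_i^-d\delta\Big| .
\]
The right side tends to zero by \eqref{rad}, since $\delta$ has total variation at most two. For each fixed $\delta$, Lemma \ref{lem:mom} and \eqref{tail} give
\[
\sum_i\E\Big|\int K_i^-d\delta\Big|\le Ckn^{-s/2}\|\rho_\delta\|_s+Ck\exp(-cn^{11/12})\le C\sqrt k\,\|\rho_\delta\|_s+o(1).
\]
By Markov's inequality, with high probability the last bound holds for all $\delta$ without the expectations. Together with \eqref{full}, this proves (c).
\end{proof}

\begin{lemma}[Budget Lemma]\label{lem:budget}
For every $\eta>0$ there is a test such that, with high probability:
\begin{itemize}
\item[(a)] $K_i(\sigma_i)\ge1-\eta$ for every $i$.
\item[(b)] $\sum_{i\in I}|K_i(\sigma)|\le1-\Gamma(\sigma)+\eta$ for every $\sigma$ and every $I$ with $|I|\le n^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_{ab}=1/(a-b)$ for $a\ne b$, and $H_{aa}=0$. Hilbert's inequality states that $H$ has operator norm at most $\pi$.\footnote{Indeed, $H$ is a section of the Toeplitz matrix of a sawtooth function bounded by $\pi$.} Use the test with
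\[
\kappa_i(x_1,\dots,x_s)=\frac D{\log D}\sum_{a,b}H_{ab}\,\xi_i^a(x_1)\,\xi_i^b(x_2)\prod_{l=3}^s\zeta_i^{q(a)}(x_l).
\]
Put $h_i^a(\psi)=D\sum_bH_{ab}\langle\psi,\xi_i^b\rangle$. By \eqref{prod},
\begin{equation}\label{score}
K_i(\sigma)\log D=\avg_x\sum_a\xi_i^a(x)\;m_i^{q(a)}(L_x(\sigma))^{s-2}\;h_i^a(\one_{L_x(\sigma)})+O(1/n).
\end{equation}
In this proof, $C$ may depend on $\gamma$ and $Q$ but \emph{not} on $D$. We show that (a) holds with error $2\gamma+s\Lambda/Q+C/\sqrt{\log D}+o(1)$, and (b) with error $C/\sqrt{\log D}+o(1)$. The lemma follows on choosing $\gamma$ small, then $Q>s\Lambda$ large, and then $D$ large.

\emph{Proof of (a).} We suppress $i$. Define
\[
U^b(t)=D\,\big|B_b\cap[0,t]\big|,\qquad V^b(t)=D\avg_yG_y(t)p_y^b,\qquad \Phi^a(t)=\sum_bH_{ab}\big(U^b(t)-V^b(t)\big),
\]
and $\phi^a=(g^{q(a)})^{s-2}$. The functions $U^b,V^b,\phi^a$ take values in $[0,1]$, and $V^b$ is $\Lambda$-Lipschitz. Since $L_x(\sigma_i)=S(t_x)\setminus\{x\}$, Lemma \ref{lem:conc}(a) lets us replace the last two factors in \eqref{score} by $\phi^a(t_x)\Phi^a(t_x)$. Applying Hoeffding's inequality to the remaining average gives, with high probability for all individuals,
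\[
K(\sigma_i)\log D=\sum_a\int_{B_a}\phi^a\Phi^a\,dt-\sum_a\int_0^1\phi^a\Phi^a\avg_x\big(p_x^aG_x'(t)\big)\,dt+o(1).
\]
We have $\avg_xp_x^aG_x'(t)\le\Lambda/D$. Cauchy--Schwarz and Hilbert's inequality give $D^{-1}\sum_a|\Phi^a(t)|\le\pi$ for every $t$. So the second sum is at most $\Lambda\pi$ in absolute value.

In the first sum, consider the terms involving $U$. For $t\in B_a$ we have $\phi^a(t)\ge1-s\Lambda/Q$ and
\[
\sum_bH_{ab}U^b(t)=\sum_{b<a}\frac1{a-b}\ge\log(a-\gamma D).
\]
These terms therefore contribute at least $(1-s\Lambda/Q)(1-2\gamma)\log D-C$.

For the terms involving $V$, round $t$ up to a multiple of $1/\ell$, where $\ell=\lceil\sqrt{\log D}\rceil$. This changes $\sum_bH_{ab}V^b(t)$ by at most $2\Lambda(1+\log D)/\ell$. At each of the $\ell$ rounded values, $D^{-1}\sum_a|\sum_bH_{ab}V^b|\le\pi$. So these terms contribute at most $C\sqrt{\log D}$ in absolute value, which proves (a).

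\emph{Proof of (b).} Fix $\sigma$ and $I$, and write $L_x=L_x(\sigma)$. Cut $\sigma$ into $\ell=\lceil\log D\rceil$ consecutive blocks $J$ of nearly equal sizes $\epsilon_Jn$, so that $\epsilon_J\le2/\ell$. Let $L_J$ be the union of the blocks below $J$.

For an array $\varphi_i(x,a)$ and vectors $\psi_x\in\mathbb R^X$, define
\[
Z(\varphi,\psi)=\sum_{i\in I}\Big|\avg_x\sum_a\xi_i^a(x)\,\varphi_i(x,a)\,h_i^a(\psi_x)\Big|.
\]
This is subadditive in each argument. By Hilbert's inequality and Lemma \ref{lem:conc}(b),
\begin{equation}\label{hilb}
\sum_{i\in I}\sum_ah_i^a(\psi)^2\le(\pi^2+o(1))D\|\psi\|^2\qquad(\psi\in\mathbb R^X).
\end{equation}
Suppose that $\sum_{i\in I}\max_a\varphi_i(x,a)^2\le P^2$ for all $x$. We have $|\xi_i^a(x)|\le1$, $\sum_a|\xi_i^a(x)|\le2$, and $\avg_x|\xi_i^a(x)|\le3/D$. Cauchy--Schwarz with weights $|\xi_i^a(x)|$, followed by \eqref{hilb}, gives
\begin{align}
Z&\le CP\sqrt D\,\max_x\|\psi_x\|&&\text{in general},\label{Z1}\\
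Z&\le CP\sqrt{\epsilon_J}\,\|\psi\|&&\text{if $\psi_x=\psi$ for all $x$, and $\varphi=0$ for $x\notin J$}.\label{Z2}
\end{align}
A sharper bound is available if $\psi_x=\psi$ and $\varphi_i(x,a)=\chi(x)\varphi_i(a)$. The average over $x$ then produces $\langle\chi,\xi_i^a\rangle$. Cauchy--Schwarz, Lemma \ref{lem:conc}(b), and \eqref{hilb} give
\begin{equation}\label{Z3}
Z\le(\pi+o(1))\max_{i,a}|\varphi_i(a)|\;\|\chi\|\,\|\psi\| .
\end{equation}

We apply these bounds to $\varphi_i(x,a)=m_i^{q(a)}(L_x)^{s-2}$ and $\varphi_i^J(a)=m_i^{q(a)}(L_J)^{s-2}$. Since $s-2\ge1$, Lemma \ref{lem:conc}(b,c) yields
\begin{equation}\label{phi}
\sum_{i\in I}\max_a\varphi_i(x,a)^2\le C,\qquad
\sum_{i\in I}\max_a\big(\varphi_i(x,a)-\varphi_i^J(a)\big)^2\le C\epsilon_J\quad(x\in J),
\end{equation}
and $M_J:=\max_{i,a}|\varphi_i^J(a)|\le1-\Gamma(L_J)+o(1)$.

For $y\in J$, let $p(y)\in(0,1]$ be its position from the bottom of $J$, divided by $|J|$. Let $\sin_\omega(y)=\sin(2\pi\omega p(y))$ and $\cos_\omega(y)=\cos(2\pi\omega p(y))$, and extend $p,\sin_\omega,\cos_\omega$ by zero outside $J$. For $|u|<1$, the Fourier series of the sawtooth function gives
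\[
\one\{u>0\}=\frac12+u+\sum_{\omega=1}^D\frac{\sin(2\pi\omega u)}{\pi\omega}+R(u),\qquad |R(u)|\le C\min\Big\{1,\frac1{D\operatorname{dist}(u,\mathbb Z)}\Big\}.
\]
Taking $u=p(x)-p(y)$, we obtain for $x\in J$
\[
\one_{L_x}=\one_{L_J}+\big(\tfrac12+p(x)\big)\one_J-p+\sum_{\omega=1}^D\frac{\sin_\omega(x)\cos_\omega-\cos_\omega(x)\sin_\omega}{\pi\omega}+R_x,
\]
where $\|R_x\|^2\le C/D$ for large $n$. Substitute this into $Z(\varphi,\one_{L_x})$, absorbing the scalar factors which depend on $x$ into $\varphi$.

By \eqref{Z1}, the remainders $R_x$ contribute at most $C$. By \eqref{Z2}, the first three terms contribute at most $C\sum_J\sqrt{\epsilon_J}\le C\sqrt\ell$. For block $J$ and frequency $\omega$, split $\varphi$ into $\varphi^J$ and $\varphi-\varphi^J$. Apply \eqref{Z3} to the first part, and \eqref{Z2} with \eqref{phi} to the second. Since
\[
2\|\sin_\omega\|\,\|\cos_\omega\|\le\|\sin_\omega\|^2+\|\cos_\omega\|^2=\epsilon_J,
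\]
the contribution is at most $\big((1+o(1))M_J\epsilon_J+C\epsilon_J^{3/2}\big)/\omega$. Summing over $\omega$ and $J$, and using \eqref{score}, gives
\[
\sum_{i\in I}|K_i(\sigma)|\le\sum_J\epsilon_JM_J+\frac C{\sqrt{\log D}}+o(1).
\]
Finally, $\Gamma(L_J)\ge\Gamma(L_x)-\epsilon_J$ for $x\in J$. So $\sum_J\epsilon_JM_J\le1-\Gamma(\sigma)+2/\ell+o(1)$, which proves (b).
\end{proof}

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
For every $\alpha\in(0,\frac12)$ there is $\eta\in(0,1)$ such that, with high probability, every $\sigma$ with $\Gamma(\sigma)\le\eta$ is within $d$-distance $\alpha$ of some $\sigma_i$ or $\bar\sigma_i$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(\alpha/4)$, $b=\min\{\alpha/20,\Lambda^{-2}/4\}$, and $\eta=b^2/2$. The function $r\mapsto\Gamma(L^r(\sigma))$ changes by at most $1/n$ at each step and vanishes at $r=0$. If it exceeded $b$ anywhere, its average $\Gamma(\sigma)$ would exceed $b^2/2$. So for each $r$ there is a level set or complement $T_r$ with $|L^r(\sigma)\triangle T_r|\le bn$.

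Consider the $r$ with $\alpha/2\le r/n\le1-\alpha/2$. By Lemma \ref{lem:conc}(a), the thresholds defining these $T_r$ lie in $[\alpha/4,1-\alpha/4]$. For $r<r'$ we have $|T_r\setminus T_{r'}|\le2bn$. If the two sets came from different individuals, this difference would have size at least $(\Lambda^{-2}-o(1))n$, by \eqref{Lambda} and Lemma \ref{lem:conc}(a). If they came from one individual, and exactly one were a complement, it would have size at least $(\alpha/4-o(1))n$. Both are impossible.

Hence all these $T_r$ are lower sets of one preference $\sigma'\in\{\sigma_i,\bar\sigma_i\}$. Comparing cardinalities gives $|L^r(\sigma)\triangle L^r(\sigma')|\le2bn$. For the remaining $r$, this difference has size at most $\alpha n$. Now apply \eqref{foot}.
\end{proof}

\begin{lemma}\label{lem:coarse}
There are a test $K'$ and constants $c_0,C_0>0$ such that the following hold with high probability, for all $\sigma$, all $j$, and all $I$ with $|I|\le n^{1/4}$.
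\begin{itemize}
\item[(a)] $b_j:=K_j'(\sigma_j)\in[c_0,C_0]$, and $\sum_{i\in I}|K_i'(\sigma)|\le C_0$.
\item[(b)] If $(\sigma',e)$ is $(\sigma_j,1)$ or $(\bar\sigma_j,(-1)^{s-1})$, then
\[
|K_j'(\sigma)-eb_j|+\sum_{i\in I\setminus\{j\}}|K_i'(\sigma)|\le C_0\,d(\sigma,\sigma')+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma=1/4$ and $Q=4$, and write $m_i=m_i^{1/2}$ and $g_i=g_i^{1/2}$. Let $B=[\frac12,\frac12+\frac1{4s\Lambda^2}]$ and $\chi_i(x)=\one\{t_{ix}\in B\}/\PP(t_{ix}\in B)-1$. Use $\kappa_i=\chi_i(x_1)\prod_{l\ge2}\zeta_i^{1/2}(x_l)$, so that
\[
K_i'(\sigma)=\avg_x\chi_i(x)\,m_i(L_x(\sigma))^{s-1}+O(1/n).
\]
By Lemma \ref{lem:conc}(a) and Hoeffding's inequality,
\[
b_j=\avg_x\E\big[g_j(t_{jx})^{s-1}\,\big|\,t_{jx}\in B\big]-\int_0^1g_j^{s-1}\,dt+o(1).
\]
The first term is at least $1-1/(4\Lambda)$. The integral is at most $1-1/(2\Lambda)$, because $g_j\le\min\{1,\Lambda t\}$. So $b_j\ge1/(4\Lambda)-o(1)$. Since $s-1\ge2$,
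\begin{equation}\label{sq}
|K_i'(\sigma)|\le C\avg_xm_i(L_x(\sigma))^2+O(1/n),
\end{equation}
and Lemma \ref{lem:conc}(b) completes the proof of (a).

Since $m_j(X)=o(1)$, we have $K_j'(\bar\sigma_j)=(-1)^{s-1}b_j+o(1)$. By \eqref{foot}, $|K_j'(\sigma)-K_j'(\sigma')|\le Cd(\sigma,\sigma')+o(1)$. For $i\neq j$, Lemma \ref{lem:conc}(a) gives $m_i(L_x(\sigma'))=O(e_n)$. Applying Lemma \ref{lem:conc}(b) to $\one_{L_x(\sigma)}-\one_{L_x(\sigma')}$ therefore gives
\[
\sum_{i\in I\setminus\{j\}}m_i(L_x(\sigma))^2\le C\,|L_x(\sigma)\triangle L_x(\sigma')|/n+O(n^{1/4}e_n^2).
\]
Average over $x$, and use \eqref{foot} and \eqref{sq}.
\end{proof}

The last lemma underlies all of our lower bounds.

\begin{lemma}\label{lem:info}
Let $\log k=o(n)$. There is $c>0$ with the following property. If the mutual information between a random variable $Y$ and $(\sigma_1,\dots,\sigma_k)$ is $o(nk)$, then any distribution $\nu(Y)$ satisfies $W_s(\mu^*,\nu(Y))>c$ with high probability.
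\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(1/4)$ and $c_1=(8\Lambda)^{-2}$. Fix $\sigma$ and $r=\lfloor n/2\rfloor$. The size of $L^r(\sigma_i)\triangle L^r(\sigma)$ changes by at most two at each step in $r$. So by \eqref{foot}, $d(\sigma_i,\sigma)\le c_1$ forces this size to be at most $3\sqrt{c_1}\,n$, for large $n$. The set $S_i(1/2)$ is a lower set of $\sigma_i$. By Hoeffding's inequality, it differs from $L^r(\sigma_i)$ in at most $\sqrt{c_1}\,n$ elements, except with probability $O(e^{-2c_1n})$.

Outside this event, $d(\sigma_i,\sigma)\le c_1$ therefore implies $|S_i(1/2)\triangle L^r(\sigma)|\le n/(2\Lambda)$. But alternatives belong to this symmetric difference independently, each with probability at least $1/\Lambda$. Applying Hoeffding's inequality again, and treating $\bar\sigma$ in the same way, gives $\PP(d_s(\sigma_i,\sigma)\le c_1)\le e^{-c_1n}$ for large $n$.

Put $c=c_1/4$ and fix $\nu$. If any equally weighted population of $k$ individuals is within $c$ of $\nu$, fix one. Whenever $W_s(\mu^*,\nu)\le c$, the two populations can be matched at average distance at most $2c$. At least half of the matched pairs are then within $c_1$. Hence
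\[
\PP(W_s(\mu^*,\nu)\le c)\le k!\,2^ke^{-c_1nk/2}\le e^{-cnk}.
\]
The same bound holds for $\nu(Y)$ if $Y$ is replaced by an independent copy. By the data processing inequality, the mutual information is therefore at least $cnk\,\PP(W_s(\mu^*,\nu(Y))\le c)-\log2$.
\end{proof}

\section{Theorem Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\alpha\in(0,\frac12)$, and take $\eta$ from the Rigidity Lemma. Let $K$ be the test from the Budget Lemma with error $\alpha\eta$, and let $K'$ be the test from Lemma \ref{lem:coarse}. Work on the event that these lemmas hold, and that the Separation Lemma holds for both tests. Let $\mu,\nu$ be arbitrary, and put
\[
R=\sqrt k\,\|\rho_\mu-\rho_\nu\|_s+\mu(\cL\setminus\cS).
\]
Below, $C_\alpha$ may depend on $\alpha$, while $C_1$ and $C_2$ do not.

Let $\cN$ be the set of preferences within $d$-distance $\alpha$ of some $\sigma_j$ or $\bar\sigma_j$. Partition it into sets $\cN_j^+$ and $\cN_j^-$, whose members are within $\alpha$ of $\sigma_j$ and $\bar\sigma_j$ respectively.

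We first show that $\nu$ is concentrated on $\cN$. By Lemmas \ref{lem:sep}(a) and \ref{lem:budget}(b), $\sum_i|K_i^+|\le1+\alpha\eta$ everywhere. By the Rigidity Lemma, this improves to $1-\eta+\alpha\eta$ outside $\cN$. By Lemmas \ref{lem:sep}(b) and \ref{lem:budget}(a), $\sum_iK_i^+\ge1-\alpha\eta-\tau$ on $\cS$. Thus
\[
\int\sum_iK_i^+\,d(\mu-\nu)\ \ge\ \eta\,\nu(\cL\setminus\cN)-2\alpha\eta-\tau-3\mu(\cL\setminus\cS).
\]
Lemma \ref{lem:sep}(c) now gives
\begin{equation}\label{out}
\nu(\cL\setminus\cN)\le2\alpha+C_\alpha R+o(1).
\end{equation}

We next recover the weights $w_j=\mu(\sigma_j)$. The $\sigma_j$ are distinct, by Lemmas \ref{lem:sep}(b) and \ref{lem:budget}(a). Put $w_j'=\nu(\cN_j^+)+(-1)^{s-1}\nu(\cN_j^-)$. By Lemmas \ref{lem:sep}(a,b) and \ref{lem:coarse},
\begin{align*}
\sum_j\Big|\int(K_j')^+d\mu-b_jw_j\Big|&\le C_0\,\mu(\cL\setminus\cS)+o(1),\\
\sum_j\Big|\int(K_j')^+d\nu-b_jw_j'\Big|&\le C_0\alpha+C_0\,\nu(\cL\setminus\cN)+o(1).
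\end{align*}
Combining these with Lemma \ref{lem:sep}(c), \eqref{out}, and $b_j\ge c_0$ gives
\[
\sum_j|w_j-w_j'|\le C_1\alpha+C_\alpha R+o(1).
\]
Let $\cN_j=\cN_j^+$ if $s$ is even, and $\cN_j=\cN_j^+\cup\cN_j^-$ if $s$ is odd. In either case $\nu(\cN_j)\ge w_j'$, and every member of $\cN_j$ is within $d_s$-distance $\alpha$ of $\sigma_j$. Couple mass $\min\{w_j,\nu(\cN_j)\}$ at $\sigma_j$ with $\cN_j$, and couple the rest arbitrarily. The rest has mass at most $\sum_j|w_j-w_j'|+\mu(\cL\setminus\cS)$. Hence
\[
W_s(\mu,\nu)\le C_2\alpha+C_\alpha R+o(1).
\]
Choosing $\alpha$ with $C_2\alpha<\varepsilon/2$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

In each part we define a statistic $Y$ of the population, with entropy $o(nk)$. We let $\nu(Y)$ be any equally weighted population of $k$ individuals with the same value of $Y$, and apply Lemma \ref{lem:info}.

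For (i), put $\theta=n^{s-1}/k\to0$. Let $Y$ list the integers
\[
\Big\lfloor\sqrt k\,\big(\rho_{\mu^*}(x,A)-\E\rho_{\mu^*}(x,A)\big)/\theta\Big\rfloor,\qquad x\in A,\ |A|=s .
\]
Each has second moment $O(\theta^{-2})$, and so has entropy $O(\log(1/\theta))$. The entropy of $Y$ is thus $O(nk\,\theta\log(1/\theta))=o(nk)$. By construction, $\sqrt k\,\|\rho_{\mu^*}-\rho_{\nu(Y)}\|_s\le\theta\sqrt s$.

For (ii), let $Y$ list all shares on menus of size at most $s$. Each takes at most $k+1$ values, so the entropy is $O(n^s\log(k+1))=o(nk)$. \qed

\subsection{Proofs from Section \ref{sec:data}}

\begin{proof}[Proof of Theorem \ref{thm:menus}]
For (ii), argue as in the preceding paragraph: the observed shares have entropy at most $sM\log(k+1)=o(nk)$.

For (i), discard menus so that $M\le n^{s+1}$. We use the sampling argument of \citet{sfbl}. Let $P$ be the uniform distribution on menus of size $s$, and for a signed measure $\delta$ put $F_\delta(A)=\max_{x\in A}|\rho_\delta(x,A)|$. Fix a power of two $a\in[M^{-1/2},1]$, and let $T=\lceil Ca^{-2}\log n\rceil$.

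There are at most $(n!)^{2T}$ differences $\tilde\delta$ of two empirical distributions of $T$ preferences. By a union bound, with probability at least $1-e^{-Tn\log n}$, each set $\{F_{\tilde\delta}>a/2\}$ of $P$-measure at least $3Tn\log n/M$ contains a sampled menu. Work on the event that this holds for all $a$.

Suppose $\delta=\mu-\nu$ has $F_\delta=0$ on every sampled menu. Form $\tilde\delta$ by drawing $T$ preferences from each of $\mu$ and $\nu$. For large $C$, Hoeffding's inequality shows that each menu has $F_{\delta-\tilde\delta}>a/2$ with probability at most $M^{-3}$. So for some draw, this error occurs at no sampled menu, and on a set of $P$-measure at most $1/M$. For that draw, $\{F_{\tilde\delta}>a/2\}$ contains no sampled menu. Therefore
\[
P(F_\delta>a)\le\frac{3Tn\log n+1}M\le\frac{Cn\log^2n}{a^2M}.
\]
Summing over the $O(\log n)$ values of $a$ gives $\|\rho_\delta\|_s^2\le Cn\log^3n/M=o(1/k)$. Now apply Theorem \ref{thm:main}.
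\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choices}]
For (i), condition on the population. The expected loss of $\nu$ on one observation exceeds that of $\mu$ by $\|\rho_\nu-\rho_\mu\|_s^2$. Identify each preference with its point mass. The loss of $\nu$ is the average, under $\nu\times\nu$, of the bounded functions
\[
\ell_{\sigma,\sigma'}(x,A)=\sum_{y\in A}\big(\one\{y=x\}-\rho_\sigma(y,A)\big)\big(\one\{y=x\}-\rho_{\sigma'}(y,A)\big).
\]
So $\|\rho_{\hat\nu}-\rho_\mu\|_s^2$ is at most twice the largest deviation between the sample mean and the expectation of any $\ell_{\sigma,\sigma'}$.

Cut $\sigma$ and $\sigma'$ into $2^l$ blocks, as in the proof of Lemma \ref{lem:sep}. The blocks determine $\ell_{\sigma,\sigma'}$ except on at most a fraction $C2^{-l}$ of menus. Thus $2^{2ln}$ brackets of $L^2$ size $C2^{-l/2}$ cover the class. The bracketing maximal inequality \citep[Corollary 19.35]{vdv} bounds the expected largest deviation by
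\[
\frac C{\sqrt N}\int_0^1\sqrt{n\log(2/u)}\,du\le C\sqrt{n/N}=o(1/k).
\]
Hence $\sqrt k\,\|\rho_{\hat\nu}-\rho_\mu\|_s\to0$ in probability, and Theorem \ref{thm:main} applies.

For (ii), put $\bar\rho=\E\rho_{\mu^*}$. Since individuals are independent, $\operatorname{Var}\rho_{\mu^*}(x,A)\le\bar\rho(x,A)/k$. Observations are independent given the population, and relative entropy is at most the $\chi^2$-divergence. So the mutual information between the sample and the population is at most
\[
N\max_{|A|=s}\sum_{x\in A}\frac{\operatorname{Var}\rho_{\mu^*}(x,A)}{\bar\rho(x,A)}\le\frac{Ns}k=o(nk).
\]
Lemma \ref{lem:info} completes the proof.
\end{proof}

\end{document}
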